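\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lp}[2]{\left\|#2\right\|_{\mathrm L^{#1}}}

\title{\large\bf ON UNIVERSAL PURIFICATION IN A LOCAL MONITORED QUANTUM CIRCUIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the purification universality conjecture of De Luca, Liu, Nahum and Zhou in the case of the spacetime dual of the Haar brickwork circuit, for every local dimension, including qubits. On an explicit exponential time scale, and for typical fixed gates, the spectrum of the monitored state converges under the Born rule to a size-biased version of Ahn's line ensemble. The von Neumann entropy and all R\'enyi entropies of positive order converge as well. In particular, the entanglement across \(N\) measured qubits of a one-dimensional brickwork circuit rises from zero to infinity within a bounded number of layers of depth \(\log N/\log(5/4)\). The proof combines local second and fourth moment estimates with an approximate duality for reciprocal characteristic polynomials.
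\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}

A mixed quantum state which is repeatedly measured tends to become pure. If scrambling gates act between the measurements, this can take a time exponential in the number of qubits \cite{GH}. De Luca, Liu, Nahum and Zhou \cite{DLNZ} predicted by a replica argument that the dynamics on this time scale is universal, even when the gates are spatially local. In probabilistic terms, the prediction is as follows. For postselected outcomes, the spectrum of the state behaves like the normalised squared singular values of a product of Ginibre matrices whose number is comparable to their size. For outcomes drawn by the Born rule, this law is biased by the trace. The model enters only through the unit of time.

The limit for Ginibre products was found in \cite{ABK,LWW}. Ahn \cite{Ahn} constructed it as a line ensemble and proved universality for a class of unitarily invariant factors. Monitored models with global random unitaries are analysed in \cite{FHH,BSC}, and purification rates in fixed dimension are proved in \cite{BAGG}. These results do not give the scaling limit of a local circuit, whose factors have no global invariance. The choice of gates also matters: Clifford circuits share their low moments with Haar circuits, but are expected to have a different limit \cite{MGTD}.

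Here we prove the prediction for the nearest-neighbour monitored circuit of Ippoliti and Ho \cite{IH}. It is obtained by reading the standard Haar brickwork circuit in the space direction; see also \cite{IK}. To our knowledge, this is the first proof of the predicted Born-rule limit for a spatially local circuit of qubits.

The same model describes the entanglement between the two sides of a measured interval in a shallow brickwork circuit. This entanglement is expected to appear at logarithmic depth \cite{BBA,MSR}. Lower bounds on measurement-induced entanglement follow from anticoncentration \cite{BGLS}, and for anticoncentration and design properties at logarithmic depth see \cite{DHB,SHH,Design}. Such bounds do not determine the limiting entropy or spectrum. The replacement of the spatial transfer matrices by Ginibre matrices was proposed by Christopoulos, Chan and De Luca \cite{CCD}, who also predicted that the relevant length is of the order of the inverse mean purity. A related conjecture is made in \cite{HMHH}. Our theorem justifies this replacement for the singular values and gives the exact length.

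\subsection{Main results}

Fix \(q\geq2\), put \(d=q^2\), and place a copy of \(\C^q\) at each site of \(\mathbb Z\). Let \(T\geq2\). For \(i\in\mathbb Z\) and \(1\leq\ell\leq T\), let \(U_{i,\ell}\) be independent Haar unitaries acting on the pairs
\[
 B_{i,\ell}=\{2i-1+T-\ell,\ 2i+T-\ell\}.
\]
We write \(\mathbf U\) for the collection of all gates. Those with a given \(\ell\) form layer \(\ell\) of a brickwork circuit of depth \(T\). The same circuit is obtained by applying the staircases \(V_i=U_{i,T}\cdots U_{i,1}\) in increasing order of \(i\).

\begin{defn}
\label{def:model}
Before step \(i\), the register consists of the \(T-1\) sites \([2i-1,2i+T-3]\). In step \(i\) we append two sites in the state \(|00\rangle\), apply \(V_i\), and measure the sites \(2i-1,2i\) in the computational basis. For outcomes \(m_i\in\{0,\ldots,q-1\}^2\), put
\[
 M_i=q\left(\langle m_i|\otimes I\right)V_i\left(I\otimes|00\rangle\right),
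 \qquad
 \sigma_n=M_n\cdots M_1\sigma_0M_1^*\cdots M_n^*.
\]
These are matrices of size \(D=q^{T-1}\), and the monitored state is \(\sigma_n/\Tr\sigma_n\). The initial state is one of the following:
\begin{itemize}
\item[(a)] the maximally mixed state \(\sigma_0=I/D\);
\item[(b)] the reduced state of \([1,T-1]\) after the staircases \(V_i\), \(i\leq0\), have acted on \(|0\rangle^{\otimes\mathbb Z}\). Only those with \(i>-T\) affect it.
\end{itemize}
Under \(\mathbb P\), the outcomes are independent, uniform, and independent of the gates. Under the Born law \(\Q\), the gates have the same law and
\[
 \Q\left(m_1,\ldots,m_n\mid\mathbf U\right)=d^{-n}\Tr\sigma_n.
\]
\end{defn}

We write \(\E\) and \(\E_\Q\) for the two expectations. Note that \(\E[M_i^*M_i\mid\mathbf U]=I\). By Haar invariance, the \(\mathbb P\)-law of \((M_i)\) is also its law when every outcome is postselected to be \(00\).

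Let \(\nabla\) be the set of nonincreasing probability vectors, with the \(\ell^1\) metric, and let \(\mathbf p_n\in\nabla\) be the spectrum of \(\sigma_n/\Tr\sigma_n\). In case (b), \(\mathbf p_n\) is the Schmidt spectrum between \((-\infty,0]\) and \([2n+1,\infty)\) after the output of the brickwork circuit has been measured on \([1,2n]\). The entropies are
\[
 \mathcal H_\alpha(\mathbf p)=\frac1{1-\alpha}\log\sum_ip_i^\alpha\quad(\alpha\neq1),
 \qquad
 \mathcal H_1(\mathbf p)=-\sum_ip_i\log p_i.
\]
We next recall the limiting object.

\begin{defn}
\label{def:ahn}
Let \(\dd\mathbf Y_N=\mathbf Y_N\,\dd\mathbf B_N\), \(\mathbf Y_N(0)=I\), where the real and imaginary parts of the entries of the \(N\times N\) matrix \(\mathbf B_N\) are independent Brownian motions of variance \(t/4\). Put
\[
 \Gamma_N(t)=\e^{-Nt/2}\,\mathbf Y_N(t)\mathbf Y_N(t)^*.
\]
By \cite[Theorem~1.3]{Ahn}, the logarithms of the ordered eigenvalues of \(\Gamma_N(t)/N\) converge in finite-dimensional distributions as \(N\to\infty\). Their limit \((\xi_i(t))_{i\geq1,\,t>0}\) is Ahn's line ensemble. We set
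\[
 \mathsf Z(t)=\sum_{i\geq1}\e^{\xi_i(t)},
 \qquad
 \boldsymbol{\mathsf p}(t)=\bigl(\e^{\xi_i(t)}/\mathsf Z(t)\bigr)_{i\geq1}.
\]
\end{defn}

The proof below shows in particular that \(\E\mathsf Z(t)=1\). The inverse purification time is
\begin{equation}
\label{eq:eps}
 \eps=\frac{q^2-1}{q^2+1}\,\kappa^{T-1},
 \qquad\text{where }\ \kappa=\frac{2q}{q^2+1}\leq\frac45.
\end{equation}

\begin{thm}
\label{thm:main}
Fix \(q\geq2\), either initial state, and \(0<t_1<\cdots<t_k\). Let \(T\to\infty\) with \(\eps n_a\to t_a\). For every bounded continuous \(f\) on \(\nabla^k\), we have in probability
\begin{align}
 \E\left[f(\mathbf p_{n_1},\ldots,\mathbf p_{n_k})\mid\mathbf U\right]
 &\longrightarrow\E\left[f(\boldsymbol{\mathsf p}(t_1),\ldots,\boldsymbol{\mathsf p}(t_k))\right],
 \label{eq:main-forced}\\
 \E_\Q\left[f(\mathbf p_{n_1},\ldots,\mathbf p_{n_k})\mid\mathbf U\right]
 &\longrightarrow\E\left[\mathsf Z(t_k)f(\boldsymbol{\mathsf p}(t_1),\ldots,\boldsymbol{\mathsf p}(t_k))\right].
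 \label{eq:main-born}
\end{align}
Moreover, if \(\eps n\to t\in(0,\infty)\), then for all \(\alpha>0\) and \(r\geq1\),
\begin{equation}
\label{eq:main-entropy}
 \E_\Q\left[\mathcal H_\alpha(\mathbf p_n)^r\mid\mathbf U\right]
 \longrightarrow
 \E\left[\mathsf Z(t)\mathcal H_\alpha(\boldsymbol{\mathsf p}(t))^r\right]<\infty
 \quad\text{in }\mathrm L^1.
\end{equation}
\end{thm}

The theorem also locates the onset of measurement-induced entanglement. Put \(\mathcal F(t)=\E[\mathsf Z(t)\mathcal H_1(\boldsymbol{\mathsf p}(t))]\) for \(0<t<\infty\), and put \(\mathcal F(0)=\infty\), \(\mathcal F(\infty)=0\).

\begin{cor}
\label{cor:threshold}
If \(T\to\infty\) and \(\eps n\to t\in[0,\infty]\), then \(\E_\Q\mathcal H_1(\mathbf p_n)\to\mathcal F(t)\). In particular, the mean entanglement entropy across \(N=2n\) measured sites tends to zero or to infinity according as
\[
 T-\frac{\log N}{\log(1/\kappa)}\longrightarrow-\infty\quad\text{or}\quad+\infty.
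\]
\end{cor}

\subsection{On the proof}

Moments grow at a log-normal rate in the limit, so we do not try to identify the law from them. We use the bounded observables
\[
 \prod_{a=1}^k\det\left(I+s_a\sigma_{n_a}\right)^{-1},\qquad s_a\geq0.
\]
Assiotis and Li \cite[Section~3]{AL} used such reciprocal products, and their duality with a finite-dimensional diffusion, to characterise the entire-function evolution behind Ahn's ensemble. We prove that the circuit satisfies a matrix form of this duality up to an exponentially small error. The product is a Laplace transform of the Gram matrix of \(k\) Gaussian vectors sent through the circuit; compare \cite{LNR} for Gram matrix diffusions in deep networks. This Gram matrix is a martingale. We therefore need only the covariance of its increments and a fourth moment bound of order \(o(\eps)\).

The covariance comes from the domain-wall and operator-front recursions of \cite{NVH,KRPS}. The fourth moment is the main difficulty, because \(q\) is not large. We prove an \(\mathrm L^2\) version of these recursions whose loss per layer is small enough even for \(q=2\). A contour argument then shows that a bounded number of final layers makes the loss per measured site arbitrarily small. Finally, a rank-reduction argument controls the small eigenvalues, which is needed for entropies of order \(\alpha\leq1\).

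\subsection{Measurements in the bulk}

Our circuit measures two of its \(T+1\) sites in each step. The prediction of \cite{DLNZ} also covers circuits with a fixed positive density of measurements, and we do not prove it for those. There the trace is expected to fluctuate on a time scale much shorter than the purification time, and a different normalisation would be required.

\section{Local moment estimates}
\label{sec:local}

\subsection{Statement and geometry}

We write \(\|\cdot\|_1\) and \(\|\cdot\|_2\) for the trace and Hilbert--Schmidt norms. Constants \(c,C>0\) may change from line to line and never depend on \(T\), which we assume large. For a Hermitian matrix \(X_0\) on the register, put
\[
 X_j=M_j\cdots M_1X_0M_1^*\cdots M_j^*,
 \qquad
 \Delta_j=\Tr X_{j+1}-\Tr X_j.
\]
This section is devoted to the following proposition.

\begin{prop}
\label{prop:local}
If \(X_0\) is deterministic and \(\|X_0\|_1\leq1\), then
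\begin{equation}
\label{eq:local}
 \left|\E\Delta_T^2-\eps\,\E\Tr X_T^2\right|\leq C\eps^{1+c},
 \qquad
 \E\Delta_T^4\leq C\eps^{1+c}.
\end{equation}
If \(X_0=\varphi\varphi^*\), where \(\varphi\) is \(\sigma_0^{1/2}\) times an independent standard complex Gaussian vector, then \(\E\Delta_j^4\leq C\eps^{1+c}\) for all \(0\leq j\leq T\).
\end{prop}

We may take all outcomes to be \(00\). Fix \(0\leq j\leq T\) and consider the circuit of gates \(U_{i,\ell}\) with \(i_0<i\leq j+1\). Let \(\Lambda\) consist of the sites \([2i_0+1,2j+T+1]\) and a reference system, regarded as a leftmost site on which no gate acts. We use two inputs \(X\).
\begin{itemize}
\item In the deterministic case, \(j=T\), \(i_0=0\), the reference is trivial, and \(X\) is \(X_0\) tensored with \(|0\rangle\langle0|\) on all sites \(\geq T\).
\item In the Gaussian case, \(i_0=-T\) and \(X\) is a pure state equal to \(|0\rangle\) on all sites \(\geq T\). The other sites are maximally entangled with the reference in case (a), and are in the state \(|0\rangle\) in case (b).
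\end{itemize}
In both cases \(\|X\|_1\leq1\) and \(i_0\leq j-T\). Let \(\mathsf E\) consist of the reference and the sites \(\leq0\). In the Gaussian case, the staircases with \(i\leq0\) produce a purification \(\psi\) of \(\sigma_0\) by \(\mathsf E\). We can then take \(\varphi=(\langle g|\otimes I)\psi\), with \(g\) standard Gaussian on \(\mathsf E\).

Let \(L\) be a constant, to be chosen. The \emph{cap} consists of the gates with
\[
 \ell>T-L,\qquad1\leq i\leq j-(T-\ell).
\]
Its layer \(T-r\) covers the sites \([1+r,2j-r]\). Every gate in the causal future of a cap gate is in the cap, so the cap may be applied last. The other gates form the \emph{body}. The body contains the whole \emph{cone} \(j+1-(T-\ell)\leq i\leq j+1\), which is the causal past of \(U_{j+1,T}\).

\subsection{A single gate}

Put \(K=\kappa/2\), and let \(S_A\) be the operator which swaps two copies of the sites in \(A\). Averaging over a Haar gate on \(\{1,2\}\), applied to both copies, gives the standard rule
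\begin{equation}
\label{eq:twirl}
 S_1\longmapsto K\left(I+S_{\{1,2\}}\right).
\end{equation}
We also need the variance, with a reasonably sharp constant.

\begin{lem}
\label{lem:gate}
Let \(Y\) be Hermitian on \(\C^N\otimes\C^q\otimes\C^q\), and let \(U\) be Haar on the last two factors, labelled \(1,2\). Put \(a=\|\Tr_{12}Y\|_2^2\), \(b=\|Y\|_2^2\) and \(W=\|\Tr_2(UYU^*)\|_2^2\). Then
\[
 \E W=K(a+b),\qquad\Var W\leq\tfrac9{10}K^2b^2.
\]
\end{lem}

\begin{proof}
The mean follows from \eqref{eq:twirl}. Expand \(Y\) in an orthonormal Hermitian basis on \(\C^N\). Both \(W\) and \(b\) are sums over this basis, so Minkowski's inequality reduces the claim to \(N=1\), \(b=1\). Then \(W=\Tr[S_1(UYU^*)^{\otimes2}]\).

The symmetric and antisymmetric squares of \(\C^d\) have dimensions \(n_\pm=d(d\pm1)/2\), and both \(S_1\) and \(Y^{\otimes2}\) preserve them. The operators on each decompose into the trivial representation, the adjoint representation, and an irreducible representation of dimension \(n_\pm^2-d^2\). The restrictions of \(S_1\) are involutions with traces \(q^3\) and \(0\). They have no adjoint component, since the partial trace of \(S_1\pm S_2\) over one copy is scalar. The restrictions of \(Y^{\otimes2}\) have squared norms \((1\pm\Tr Y^4)/2\). Schur orthogonality gives
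\[
 \Var W\leq\frac{n_+-q^6/n_+}{n_+^2-d^2}\cdot\frac{1+\Tr Y^4}2
 +\frac{n_-}{n_-^2-d^2}\cdot\frac{1-\Tr Y^4}2.
\]
For \(q=2\) we have \(\Tr Y^4\geq1/4\), so this is at most
\[
 \frac3{70}\cdot\frac58+\frac3{10}\cdot\frac38=\frac{39}{280}<0.144=\tfrac9{10}K^2.
\]
For \(q\geq3\) we have \(n_\pm\geq4d\), so it is at most \(4/(15d)\). This suffices because \(K^2\geq16/(25d)\).
\end{proof}

\subsection{The body}

Let \(X^{(\ell)}\) be the input after the first \(\ell\) layers of the body, and write
\[
 \langle O\rangle_\ell=\Tr\left[O\left(X^{(\ell)}\otimes X^{(\ell)}\right)\right].
\]
For a pair \(B\) disjoint from \(A\), put \(F_{A,B}=S_A(S_B-1/d)\). With subscripts denoting reduced operators,
\[
 \langle S_A\rangle_\ell=\bigl\|X_A^{(\ell)}\bigr\|_2^2\in[0,1],
 \qquad
 \langle F_{A,B}\rangle_\ell=\bigl\|X_{A\cup B}^{(\ell)}-X_A^{(\ell)}\otimes I/d\bigr\|_2^2.
\]

A gate \emph{splits} a set if exactly one of its sites belongs to the set. A \emph{configuration of level \(\ell\)} is a pair \((A,B)\), where \(B=B_{i,\ell}\) is in the cone, \(A\) lies to the left of \(B\), and no body gate of layer \(\ell\) splits \(A\). It is \emph{isolated} if \(B_{i',\ell}\subset A\) for all \(i-\ell\leq i'<i\). These indices satisfy \(i'>j-T\geq i_0\).

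For \(\ell\geq2\), write \(B=\{y,y+1\}\). The two gates directly below it are in the cone, and act on \(B^-=\{y-1,y\}\) and \(B^+=\{y+1,y+2\}\). We will use the identity
\begin{equation}
\label{eq:front}
 F_{A,B}=S_{A\cup\{y\}}\left(S_{y+1}-\tfrac1q\right)+\tfrac1qS_A\left(S_y-\tfrac1q\right).
\end{equation}
Below, \(A'\) ranges over the sets obtained from \(A\setminus\{y-1\}\) by either adding or removing the pair of each body gate of layer \(\ell-1\) which splits it. Then
\begin{equation}
\label{eq:children}
 (A'\cup B^-,B^+),\qquad(A',B^-),\qquad(A',B^+)
\end{equation}
are configurations of level \(\ell-1\). For \(2\leq\ell\leq T-L\) we have two facts.
\begin{itemize}
\item[(I)] If \((A,B)\) is isolated, then \(y-1\in A\), and the first two configurations in \eqref{eq:children} are isolated.
\item[(II)] If \((A,B)\) is not isolated and \(y-1\in A\), then a body gate of layer \(\ell-1\) to the left of \(B^-\) splits \(A\).
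\end{itemize}
Both hold because \(B_{i',\ell-1}\) joins \(B_{i',\ell}\) to \(B_{i'+1,\ell}\). For (II), take the largest \(i'<i\) such that \(B_{i',\ell}\) is disjoint from \(A\).

Set \(\chi=10\kappa/9\). Then \(\chi<1\) and \(\chi^2\leq\frac{80}{81}\kappa\). The next lemma thus bounds a fourth-order quantity by an amount exponentially smaller than \(\eps\).

\begin{lem}
\label{lem:body-four}
For every configuration of level \(T\), \(\Lp2{\langle F_{A,B}\rangle_T}\leq\chi^{T-L-1}\).
\end{lem}

\begin{proof}
We remove gates one at a time, conditioning on all the others and applying Lemma~\ref{lem:gate}. There are three cases.

First, suppose a gate on a pair \(P\) splits \(A\) and is disjoint from \(B\). Then \(\E W^2\leq K^2(a+b)^2+\frac9{10}K^2b^2\), and \(4.9K^2\leq\chi^2\). So the \(\mathrm L^2\) norm of \(\langle F_{A,B}\rangle\) after the gate is at most \(\chi\) times the larger of the norms of \(\langle F_{A\setminus P,B}\rangle\) and \(\langle F_{A\cup P,B}\rangle\) before it. The same holds for \(\langle S_A\rangle\).

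Second, let \(P=\{x,x'\}\) be disjoint from \(A\), and let \(b=\langle F_{A,P}\rangle\), which does not depend on the gate on \(P\). After this gate, \(\langle S_A(S_x-1/q)\rangle\) is a variable \(W\) as in the lemma, with \(a=0\). Its conditional \(\mathrm L^2\) norm is at most \(\sqrt{1.9}\,Kb\leq0.7\kappa b\).

Third, in the same situation, \(\langle S_{A\cup\{x\}}(S_{x'}-1/q)\rangle=b-W/q\) has mean \(qKb\). After division by \(q\), its conditional \(\mathrm L^2\) norm is at most \(Kb\sqrt{1+0.9/q^4}\leq0.55\kappa b\).

Let \(a_\ell\) be the largest value of \(\Lp2{\langle F_{A,B}\rangle_{\ell-1}}\) over configurations of level \(\ell\), so that \(a_1\leq1\). Apply the three bounds to \eqref{eq:front}. If \(y-1\notin A\), the gate on \(B^-\) splits \(A\cup\{y\}\), and we obtain
\[
 \Lp2{\langle F_{A,B}\rangle_{\ell-1}}\leq\left(0.7\kappa\chi+0.7\kappa/q\right)a_{\ell-1}\leq\chi a_{\ell-1}.
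\]
If \(y-1\in A\), we obtain \((0.7+0.55)\kappa a_{\ell-1}\leq a_{\ell-1}\), with an extra factor \(\chi\) in case (II). In case (I), use \(\langle F_{A,B}\rangle\leq\langle S_{A\cup B}\rangle\). The gate on \(B^+\) splits \(A\cup B\), so the first bound and induction give \(\Lp2{\langle S_{A\cup B}\rangle_{\ell-1}}\leq\chi^{\ell-1}\).

Thus \(a_\ell\leq a_{\ell-1}\) for all \(\ell\), and \(a_\ell\leq\max(\chi^{\ell-1},\chi a_{\ell-1})\) for \(\ell\leq T-L\). Finally, \(\langle F_{A,B}\rangle_T=\langle F_{A,B}\rangle_{T-1}\) at level \(T\).
\end{proof}

For the means we need an asymptotic identity, which will produce the constant in \eqref{eq:eps}. Write \(A^+=A\cup\{x\in\Lambda:x\geq y\}\), where \(y\) is the left site of \(B\).

\begin{lem}
\label{lem:body-two}
In the deterministic case, every configuration of level \(T\) satisfies
\[
 \left|\E\langle F_{A,B}\rangle_T-(1-1/d)\kappa^{T-1}\E\langle S_{A^+}\rangle_T\right|\leq C_LT\kappa^{2T}.
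\]
\end{lem}

\begin{proof}
For a configuration of level \(\ell\), define its error as
\[
 \E\langle F_{A,B}\rangle_{\ell-1}-(1-1/d)\kappa^{\ell-1}\E\langle S_{A^+}\rangle_{\ell-1},
\]
and let \(e_\ell\) be the largest absolute error. At level one, \(y\geq T\), and the input is a pure product state on the sites \(\geq y\). Hence \(e_1=0\).

By \eqref{eq:twirl}, averaging over layer \(\ell-1\) sends \(S_{A\setminus\{y-1\}}\) to \(\sum c_{A'}S_{A'}\). Here \(c_{A'}\geq0\), and \(\sum c_{A'}\) is \(\kappa\) to the power of the number of splitting gates. If \(y-1\in A\), then \eqref{eq:twirl} and \eqref{eq:front} give
\begin{equation}
\label{eq:case-one}
 \begin{aligned}
 F_{A,B}&\longmapsto K\sum c_{A'}\left(F_{A'\cup B^-,B^+}+F_{A',B^-}\right),\\
 S_{A^+}&\longmapsto\sum c_{A'}S_{A'\cup[y-1,\infty)}.
 \end{aligned}
\end{equation}
The error is therefore exactly the corresponding combination of errors of level \(\ell-1\). If \(y-1\notin A\), then, since \(K/q=K^2(1+1/d)\),
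\begin{equation}
\label{eq:case-two}
 \begin{aligned}
 F_{A,B}&\longmapsto K^2\sum c_{A'}\left(F_{A'\cup B^-,B^+}+(1+1/d)F_{A',B^-}+F_{A',B^+}\right),\\
 S_{A^+}&\longmapsto K\sum c_{A'}\left(S_{A'\cup[y-1,\infty)}+S_{A'\cup[y+1,\infty)}\right).
 \end{aligned}
\end{equation}
The coefficients in the first line sum to at most \(\kappa^2\). In addition to the inherited errors, there is now the term
\begin{equation}
\label{eq:mismatch}
 -(1-1/d)\kappa^{\ell-2}K^2\sum c_{A'}\,
 \E\left\langle S_{A'\cup[y+1,\infty)}-\tfrac1dS_{A'\cup[y-1,\infty)}\right\rangle_{\ell-2}.
\end{equation}
The operator in brackets is \(S_\Lambda F_{A'',B^-}\), where \(A''\) is the complement of \(A'\) among the sites left of \(B^-\). Multiplication by \(S_\Lambda\) commutes with every gate average. Iterating the first lines of \eqref{eq:case-one} and \eqref{eq:case-two}, whose coefficients sum to at most \(\kappa\), gives \(|\E\langle S_\Lambda F_{A'',B^-}\rangle_{\ell-2}|\leq\kappa^{\ell-2}\). So \eqref{eq:mismatch} has modulus at most \(\kappa^{2(\ell-1)}\).

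For \(\ell\leq T-L\), isolated configurations have zero error, by (I) and \eqref{eq:case-one}. Using (II) and \eqref{eq:case-two} for the others, we get \(e_\ell\leq\kappa^2e_{\ell-1}+\kappa^{2(\ell-1)}\). In the last \(L\) layers, \(e_\ell\leq e_{\ell-1}+\kappa^{2(\ell-1)}\). Hence \(e_T\leq C_LT\kappa^{2T}\). Layer \(T\) changes neither term in the statement.
\end{proof}

\subsection{The cap}

Equip the operators on \((\C^q)^{\otimes4}\) with the inner product \(q^{-4}\Tr(a^*b)\). The permutations \(\pi\in\mathfrak S_4\) of the four copies are unit vectors, with mutual inner products at most \(1/q\). Let \(\mathscr V\) be their span. For \(w\in\mathscr V^{\otimes r}\), put
\[
 \|w\|_*=\inf\left\{\sum_{\boldsymbol\pi}|w_{\boldsymbol\pi}|:
 w=\sum_{\boldsymbol\pi\in\mathfrak S_4^r}w_{\boldsymbol\pi}\,\pi_1\otimes\cdots\otimes\pi_r\right\}.
\]
Expanding in a product orthonormal basis gives \(\|w\|_*\leq C_1^r\|w\|\), for a constant \(C_1\geq q^2\).

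For an interval \(J\), let \(\Pi_J\) be the orthogonal projection onto the span of the vectors \(\pi^{\otimes J}\), extended by the identity outside \(J\). Averaging over a Haar gate on a pair \(P\) is the projection \(\Pi_P\). By \cite[Theorem~5]{BHH}, the operator \(\sum_{P\subset J}(I-\Pi_P)\), summed over adjacent pairs, has kernel \(\operatorname{Ran}\Pi_J\) and a spectral gap bounded below independently of \(J\). The detectability lemma \cite{AALV,AAV} then gives \(\theta=\theta(q)\in(0,1)\) such that
\begin{equation}
\label{eq:gap}
 \|\mathcal L_J'\mathcal L_J-\Pi_J\|\leq\theta\qquad\text{whenever }|J|\geq2.
\end{equation}
Here \(\mathcal L_J,\mathcal L_J'\) are the products of the \(\Pi_P\) over the two parity classes of adjacent pairs in \(J\), in either order.

The following lemma replaces the measurement by permutations at a small cost per site.

\begin{lem}
\label{lem:cap}
Let \(U\) be the unitary of the cap, and let \(O=d^jU^*|0\rangle\langle0|^{\otimes2j}U\). For every \(\delta>0\) there are \(L\) and \(C\) such that, for all \(j\),
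\[
 \left\|\E O^{\otimes4}\right\|_*\leq C\e^{\delta j}.
\]
\end{lem}

\begin{proof}
Take \(L=2Rm\), with \(m\) even. We choose \(R\) first and then \(m\). In this proof \(C\) may depend on both, so we may assume \(j\geq m\). We have
\[
 w:=\E O^{\otimes4}=\mathcal C_{2R}\cdots\mathcal C_1v^{\otimes2j}\in\mathscr V^{\otimes2j},
 \qquad v=\left(q|0\rangle\langle0|\right)^{\otimes4},
\]
where each \(\mathcal C_r\) is the product of the projections in \(m\) consecutive layers. Note that \(\|v\|=q^2\) and \(\langle\pi,v\rangle=1\).

Divide \([1,2j]\) into \(N\leq2j/m\) blocks of length \(m\), allowing the last one a length in \([m,2m)\). For large \(m\), the Gram matrix of the \(24\) vectors \(\pi^{\otimes b}\) on a block \(b\) is within \(1/2\) of the identity. Let \((\pi^\vee)\) be the dual basis of their span, and put
\[
 E_b^\pi=|\pi^{\otimes b}\rangle\langle\pi^\vee|,\qquad E_b^\partial=I-\Pi_b.
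\]
These \(25\) idempotents have norm at most \(2\) and sum to \(I\). For a labelling \(\omega\) of the blocks by \(\mathfrak S_4\cup\{\partial\}\), let \(E^\omega=\bigotimes_bE_b^{\omega_b}\). Call the junction between two adjacent blocks a \emph{defect} unless both carry the same label in \(\mathfrak S_4\). Let \(|\omega|\) be the number of defects. At most \(m(|\omega|+2)\) sites lie in blocks labelled \(\partial\).

\emph{Defects are costly.} Let \(J\) be the union of the two blocks at a junction. Let \(\mathcal C_J\) be the product of the projections of \(\mathcal C_r\) in the causal past of \(J\), with respect to their order of application. It acts within the four nearest blocks. The other projections of \(\mathcal C_r\) act outside \(J\) and can be applied afterwards.

Except for a bounded number of junctions near the ends, the successive layers of \(\mathcal C_J\) pair up nested intervals \(J_1\supset\cdots\supset J_m\supseteq J\). Its layers \(p,p+1\) form the operator \(\mathcal L_{J_p}'\mathcal L_{J_p}\). The range of \(\Pi_{J_p}\) is fixed by all later layers and is killed by \(I-\Pi_J\). We can thus subtract \(\Pi_{J_p}\) from this operator, successively for \(p=1,3,\ldots\), and \eqref{eq:gap} gives \(\|(I-\Pi_J)\mathcal C_J\|\leq\theta^{m/2}\).

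At a defect of \(\omega\) we have \(E^\omega=E^\omega(I-\Pi_J)\). We can choose at least \((|\omega|-C)/4\) defects which are away from the ends and at least four blocks apart. Their operators \(\mathcal C_J\) have disjoint supports, so
\begin{equation}
\label{eq:defect-cost}
 \|E^\omega\mathcal C_r\|\leq C\,2^N\theta^{m|\omega|/8}.
\end{equation}

\emph{Defects propagate.} Suppose that neither a junction nor its neighbouring junctions are defects of \(\eta\). Every vector in the range of \(E^\eta\) then has a factor \(\pi\otimes\cdots\otimes\pi\) on the support of \(\mathcal C_J\), and \(\mathcal C_J\) fixes it. Hence \(E^\omega\mathcal C_rE^\eta=0\) unless each defect of \(\omega\) is within one junction of a defect of \(\eta\). In the expansion
\[
 E^\omega\mathcal C_{2R}\cdots\mathcal C_{R+1}
 =\sum_{\omega_1,\ldots,\omega_{R-1}}E^\omega\mathcal C_{2R}E^{\omega_1}\mathcal C_{2R-1}\cdots E^{\omega_{R-1}}\mathcal C_{R+1},
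\]
every nonzero term therefore has \(|\omega_r|\geq|\omega|/(2r+1)\). Choose \(R\) so large that \(\theta^{H/8}\leq1/C_1\), where \(H=\sum_{r=0}^{R-1}(2r+1)^{-1}\). Then \eqref{eq:defect-cost} gives
\[
 \|E^\omega\mathcal C_{2R}\cdots\mathcal C_{R+1}\|\leq C\,50^{RN}C_1^{-m|\omega|}.
\]
The same argument, with the layers in reverse order, gives the same bound for \(\mathcal C_R\cdots\mathcal C_1(E^\omega)^*\).

\emph{Conclusion.} We have \(\|(E^\eta)^*v^{\otimes2j}\|\leq C2^Nq^{2m|\eta|}\). Inserting the identity \(I=\sum_\eta(E^\eta)^*(E^\eta)^*\) before \(v^{\otimes2j}\), we obtain
\[
 \|E^\omega w\|\leq C\,50^{(2R+1)N}C_1^{-m|\omega|}.
\]
Outside the blocks labelled \(\partial\), the vector \(E^\omega w\) is a product of permutations. Hence \(\|E^\omega w\|_*\leq CC_1^{m|\omega|}\|E^\omega w\|\). Summing over \(\omega\) gives \(\|w\|_*\leq C\,50^{(2R+2)2j/m}\), and it remains to take \(m\) large.
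\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose \(L\) as in Lemma~\ref{lem:cap}, with \(\delta=1/200\). Let \(B=B_{j+1,T}\), let \(P_B=|00\rangle\langle00|\) on \(B\), and put
\[
 Y=\Tr_{(2j,\infty)}\left[(dP_B-I)X^{(T)}\right].
\]
Then \(\Delta_j=\Tr(OY)\) in the deterministic case, and \(\Delta_j=\Tr[(gg^*\otimes O)Y]\) in the Gaussian case. The variables \(g,O,Y\) are independent, and \(\E(gg^*)^{\otimes4}\) is the sum of the \(24\) permutations of the copies of \(\mathsf E\).

For any permutations \((\pi_x)\),
\[
 \left|\Tr\Bigl[Y^{\otimes4}\bigotimes_x\pi_x\Bigr]\right|\leq\prod_{a=1}^4\|Y_{A_a}\|_2,
 \qquad A_a=\{x:\pi_x(a)\neq a\}.
\]
Indeed, once the partial traces at the fixed points are taken, each remaining index joins two different tensors, and we apply Cauchy--Schwarz repeatedly. In our expansion, each \(A_a\) either contains \(\mathsf E\) or avoids it. So \((A_a,B)\) is a configuration of level \(T\). Since \(dP_B-I\) is traceless, \(\|Y_A\|_2^2\leq d^2\langle F_{A,B}\rangle_T\). H\"older's inequality and Lemmas~\ref{lem:body-four} and~\ref{lem:cap} now give
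\[
 \E\Delta_j^4\leq C\e^{\delta T}\chi^{2T}\leq C\left(\tfrac{80}{81}\e^{1/200}\right)^T\kappa^T\leq C\eps^{1+c}.
\]

For the second moment, a Haar gate sends \((dP_B)^{\otimes2}\) to \(\frac d{d+1}(I+S_B)\), and it sends \((dP_B-I)^{\otimes2}\) to \(\frac d{d+1}(S_B-1/d)\). By \eqref{eq:twirl}, \(\E O^{\otimes2}=\sum_Aw_AS_A\) with \(w_A\geq0\). Moreover,
\[
 \sum_Aw_A=\E\langle0|O|0\rangle^2\leq\left(\E\langle0|O|0\rangle^4\right)^{1/2}\leq C\e^{\delta T}.
\]
In the deterministic case,
\[
 \E\Delta_T^2=\frac d{d+1}\sum_Aw_A\E\langle F_{A,B}\rangle_T,
 \qquad
 \E\Tr X_T^2=\sum_Aw_A\E\langle S_{A^+}\rangle_T.
\]
Since \(\frac d{d+1}(1-1/d)\kappa^{T-1}=\eps\), Lemma~\ref{lem:body-two} bounds the error in \eqref{eq:local} by \(CT\e^{\delta T}\kappa^{2T}\leq C\eps^{1+c}\).
\end{proof}

\section{Approximate duality and convergence}

\subsection{Gaussian probes}

Fix \(k\geq1\) and a time horizon \(t_*\); constants may now depend on both. Let \(\Phi_0\) be \(\sigma_0^{1/2}\) times an independent \(D\times k\) standard complex Gaussian matrix, and put
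\[
 \Phi_j=M_j\cdots M_1\Phi_0,\qquad G_j=\Phi_j^*\Phi_j.
\]
Then \(G\) is a \(\mathbb P\)-martingale in the filtration \((\mathscr F_j)\) generated by \(\Phi_0\) and the gates and outcomes of index \(i\leq j\). Gaussian integration gives
\begin{equation}
\label{eq:probe}
 \Theta:=\prod_{a=1}^k\det\left(I+s_a\sigma_{n_a}\right)^{-1}
 =\E\left[\exp\Bigl(-\sum_{a=1}^ks_a(G_{n_a})_{aa}\Bigr)\,\middle|\,\mathbf U,(m_i)\right].
\end{equation}
The mean purity \(\E\Tr\sigma_0^2\) is \(q^{1-T}\) in case (a). It is \(\kappa^{T-1}\) in case (b), by \eqref{eq:twirl}. Hence
\begin{equation}
\label{eq:initial}
 \E\|G_0-I\|_2^2=k^2\,\E\Tr\sigma_0^2\leq C\eps.
\end{equation}

We first extend the local estimates to the purification time scale.

\begin{lem}
\label{lem:moments}
For \(j\leq t_*/\eps+1\), we have \(\Lp4{G_j}\leq C\) and
\[
 \Lp4{G_{j+1}-G_j}\leq C\eps^{1/4+c}.
\]
If also \(j\geq T\), then \(\Lp2{G_{j+1}-G_j}\leq C\eps^{1/2}\).
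\end{lem}

\begin{proof}
By polarisation and unitary invariance of the Gaussian matrix, it suffices to take \(k=1\). Then \(X_j=\Phi_j\Phi_j^*\) satisfies \(\Tr X_j=G_j\) and \(\Tr X_j^2=G_j^2\). The sequence \(\mu_j=\E G_j^4\geq1\) is nondecreasing. Proposition~\ref{prop:local}, applied conditionally on \(\mathscr F_{j-T}\) when \(j\geq T\), gives \(\mu_T\leq C\) and \(\E\Delta_j^4\leq C\eps^{1+c}\mu_j\). For \(j\geq T\) it also gives
\[
 \E\left[\Delta_j^2\mid\mathscr F_{j-T}\right]\leq C\eps\,\E\left[G_j^2\mid\mathscr F_{j-T}\right].
\]
Consequently,
\[
 \E G_j^2\Delta_j^2
 \leq2\E G_{j-T}^2\Delta_j^2+2\Lp4{G_j-G_{j-T}}^2\Lp4{\Delta_j}^2
 \leq C\left(\eps+T^2\eps^{1+c}\right)\mu_j.
\]
The martingale property yields \(\mu_{j+1}-\mu_j\leq C\E[G_j^2\Delta_j^2+\Delta_j^4]\leq C\eps\mu_j\). Thus \(\mu_j\leq C\), and the other claims follow.
\end{proof}

\subsection{The dual diffusion}

By It\^o's formula, \(\Gamma_N\) is a martingale with finite moments of all orders, and for Hermitian \(h\),
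\begin{equation}
\label{eq:bracket}
 \dd\left[\Tr h\Gamma_N\right]_t=\Tr\left(h\Gamma_Nh\Gamma_N\right)\dd t.
\end{equation}
The \emph{dual diffusion} started from a \(k\times k\) matrix \(\Sigma\geq0\) is \(\Sigma^{1/2}\Gamma_k(t)\Sigma^{1/2}\). It is Markov, because the law of \(A\Gamma_k(t)A^*\) depends only on \(AA^*\). Its bracket also has the form \eqref{eq:bracket}. Its generator therefore sends \(\e^{-\Tr\Sigma G}\) to
\begin{equation}
\label{eq:generator}
 \tfrac12\Tr\left(\Sigma G\Sigma G\right)\e^{-\Tr\Sigma G},
\end{equation}
which is symmetric in \(\Sigma\) and \(G\).

Let \(0\leq t_1\leq\cdots\leq t_k\) and \(s_a\geq0\), and let \(E_{aa}\) denote the diagonal matrix units. Start the dual diffusion from \(s_kE_{kk}\), run it for time \(t_k-t_{k-1}\), add \(s_{k-1}E_{k-1,k-1}\), and continue in this way. After adding \(s_1E_{11}\), run it for time \(t_1\) and call the result \(\Sigma_*\). Define
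\[
 \mathcal D(\mathbf t,\mathbf s)=\E\,\e^{-\Tr\Sigma_*}.
\]
This is continuous in \(\mathbf t\), by bounded convergence.

For an independent \(N\times k\) standard Gaussian matrix \(g\), the martingale \(G^N(t)=g^*\Gamma_N(t)g/N\) again has a bracket of the form \eqref{eq:bracket}. By \eqref{eq:generator}, the drifts cancel when \(G^N\) runs forwards and an independent dual runs backwards. Hence
\begin{equation}
\label{eq:exact-duality}
 \E\prod_{a=1}^k\det\left(I+\frac{s_a}N\Gamma_N(t_a)\right)^{-1}
 =\E\,\e^{-\Tr\Sigma_*G^N(0)}
 \xrightarrow[N\to\infty]{}\mathcal D(\mathbf t,\mathbf s).
\end{equation}
The circuit obeys the same formula approximately, even when its gates are frozen.

\begin{prop}
\label{prop:duality}
Fix \(\mathbf s\in[0,\infty)^k\). Uniformly in \(0\leq n_1\leq\cdots\leq n_k\leq t_*/\eps\),
\[
 \E\left|\E[\Theta\mid\mathbf U]-\mathcal D(\eps\mathbf n,\mathbf s)\right|^2\leq C\eps^c.
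\]
\end{prop}

\begin{proof}
\emph{One step.} Fix \(\Sigma\geq0\), and put \(\nu=1+\Tr\Sigma\) and
\[
 H_j=\e^{-\Tr\Sigma G_j},\qquad Q_j=\Tr\left(\Sigma G_j\Sigma G_j\right).
\]
With \(X_j=\Phi_j\Sigma\Phi_j^*\), we have \(\Delta_j=\Tr\Sigma(G_{j+1}-G_j)\), \(\Tr X_j^2=Q_j\) and \(\|X_j\|_1\leq\nu\Tr G_j\). Let \(j\geq2T\), and let \(\zeta\in[0,1]\) be \(\mathscr F_{j-T}\)-measurable. Lemma~\ref{lem:moments} gives
\[
 \E|\Delta_j|^3\leq\Lp2{\Delta_j}\Lp4{\Delta_j}^2\leq C\nu^3\eps^{1+c},
 \qquad
 \Lp2{H_j-H_{j-T}}\leq C\nu\sqrt{T\eps}.
\]
It also gives \(\Lp2{\Delta_j^2}+\eps\Lp2{Q_j}\leq C\nu^2\eps^{1/2+c}\). The following quantities therefore agree up to errors \(O(\nu^3\eps^{1+c})\):
\[
 \begin{gathered}
 \E\zeta(H_{j+1}-H_j),\qquad
 \tfrac12\E\zeta H_j\Delta_j^2,\qquad
 \tfrac12\E\zeta H_{j-T}\Delta_j^2,\\
 \tfrac\eps2\E\zeta H_{j-T}Q_j,\qquad
 \tfrac\eps2\E\zeta H_jQ_j.
 \end{gathered}
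\]
The first comparison is Taylor's formula with the martingale property. The second and fourth use Cauchy--Schwarz. The third is \eqref{eq:local}, conditionally on \(\mathscr F_{j-T}\).

Let \(\Sigma'\) be an independent dual diffusion from \(\Sigma\), at time \(\eps\). Taylor's formula and \eqref{eq:bracket} give
\[
 \E\zeta\left(\e^{-\Tr\Sigma'G_j}-H_j\right)=\tfrac\eps2\E\zeta H_jQ_j+O\left(\nu^3\eps^{3/2}\right).
\]
We conclude that
\begin{equation}
\label{eq:one-step}
 \left|\E\zeta\left(\e^{-\Tr\Sigma G_{j+1}}-\e^{-\Tr\Sigma'G_j}\right)\right|\leq C\nu^3\eps^{1+c}.
\end{equation}
Without the restrictions \(j\geq2T\) and \(\mathscr F_{j-T}\)-measurability, Lemma~\ref{lem:moments} still bounds the left side by \(C\nu\eps^{1/4}\).

\emph{Summation.} Put \(\Sigma_{n_k+1}=0\). Obtain \(\Sigma_j\) from \(\Sigma_{j+1}\) by running the dual for time \(\eps\), independently of the circuit, and then adding \(\sum_{a:n_a=j}s_aE_{aa}\). The third moments of \(\Tr\Sigma_j\) are uniformly bounded. Let
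\[
 \zeta_j=\exp\Bigl(-\sum_{a:n_a<j}s_a(G_{n_a})_{aa}\Bigr),
 \qquad u_j=\E\,\zeta_j\e^{-\Tr\Sigma_jG_j}.
\]
Then \(u_{n_k+1}=\E\Theta\) by \eqref{eq:probe}, and \(u_0=\mathcal D(\eps\mathbf n,\mathbf s)+O(\eps^{1/2})\) by \eqref{eq:initial}. Conditionally on \(\Sigma_{j+1}\), the difference \(u_{j+1}-u_j\) is the expression in \eqref{eq:one-step} with \(\zeta=\zeta_{j+1}\). The restrictions hold for all but \((k+2)T\) values of \(j\). Summing gives
\[
 \E\Theta=\mathcal D(\eps\mathbf n,\mathbf s)+O(\eps^c).
\]

\emph{Frozen gates.} Let \(\widetilde G,\widetilde\Theta\) be defined with the same gates but with independent outcomes and Gaussian vectors, and enlarge the filtration accordingly. Repeat the argument for \(G\oplus\widetilde G\), using two independent dual diffusions. The only new term in the Taylor expansion is \(\Delta_j\widetilde\Delta_j\). Given \(\mathscr F_j\) and all the gates, its factors are independent and centred, so it contributes zero. Thus
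\[
 \E\left[\E[\Theta\mid\mathbf U]^2\right]=\E\,\Theta\widetilde\Theta=\mathcal D(\eps\mathbf n,\mathbf s)^2+O(\eps^c),
\]
which completes the proof.
\end{proof}

\subsection{Small eigenvalues}

For \(\sigma\geq0\), let \(\tau_r(\sigma)\) be the sum of all but its \(r\) largest eigenvalues. The rate in Proposition~\ref{prop:duality} allows us to bound this tail uniformly in the dimension.

\begin{lem}
\label{lem:tail}
For every \(t_0>0\) there are \(c,C>0\) such that \(\E\tau_r(\sigma_n)\leq C\exp(-r^c)\) for all \(r\geq0\) and \(n\geq t_0/\eps\).
\end{lem}

\begin{proof}
Let \(\mathsf K=M_{n'}\cdots M_1\), \(h=\eps n'\) and \(\sigma=\mathsf K\mathsf K^*/D\). Take \(k=2\) with initial state (a), and put
\[
 W=\exp\left(-(G_{n'})_{11}\right)-\exp\left(-(G_{n'})_{22}\right).
\]
At equal times, \(\mathcal D((h,h),\mathbf s)=\E\exp(-s_1\Gamma_2(h)_{11}-s_2\Gamma_2(h)_{22})\). By Proposition~\ref{prop:duality}, there is \(c_1\in(0,1)\) such that replacing \(G_{n'}\) by \(\Gamma_2(h)\) changes \(\E W^2\) and \(\E W^4\) by \(O(\eps^{2c_1})\). After this replacement, \eqref{eq:bracket} shows that these moments are \((2\e^{-2}+o(1))h\) and \(O(h^2)\) as \(h\to0\). So, for a small constant \(h_0\) and \(\eps^{c_1}\leq h\leq h_0\), H\"older's inequality gives
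\[
 c\sqrt h\leq\frac{(\E W^2)^{3/2}}{(\E W^4)^{1/2}}\leq\E|W|
 \leq\E\left|(G_{n'})_{11}-(G_{n'})_{22}\right|\leq\sqrt2\,\E\|\sigma\|_2.
\]

Let \(P\) be the spectral projection of \(\mathsf K^*\mathsf K\) onto the eigenvalues larger than \(h^2\Tr\mathsf K^*\mathsf K\). It has rank at most \(h^{-2}\). The remaining eigenvalues of \(\sigma\) have \(\ell^2\) norm at most \(h\Tr\sigma\), and so
\[
 D^{-1}\Tr\left(P\mathsf K^*\mathsf K\right)\geq\|\sigma\|_2-h\Tr\sigma.
\]
Put \(\mathsf K'=\mathsf K(I-P)\). The law of \(\mathsf K\), and hence that of \(\mathsf K'\), is invariant under right multiplication by products of single-site unitaries. It follows that \(\E\mathsf K'^*\mathsf K'\) is scalar. After decreasing \(h_0\), we get
\[
 \E\mathsf K'^*\mathsf K'\leq\bigl(1-c\sqrt h\bigr)I.
\]

In \(M_n\cdots M_1\sigma_0^{1/2}\), make this replacement in each of the first \(b=\lfloor t_0/h\rfloor\) blocks of \(n'\) factors. This changes the product by a matrix of rank at most \(t_0h^{-3}\). By independence, the new product has mean squared Hilbert--Schmidt norm at most \((1-c\sqrt h)^b\). Hence
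\[
 \E\tau_r(\sigma_n)\leq C\exp\bigl(-c/\sqrt h\bigr)\qquad\text{if }r\geq t_0h^{-3}.
\]
For \(C\leq r\leq\eps^{-c_1}\), taking \(h\) of order \(r^{-1/3}\) gives the bound \(C\exp(-cr^{1/6})\). For larger \(r\), we use that \(\tau_r\) is nonincreasing and vanishes for \(r\geq D\), where \(D\leq\eps^{-C}\). For \(r\leq C\), we use \(\E\Tr\sigma_n=1\).
\end{proof}

\subsection{Determining classes and convergence}

We can now identify the limit and pass to the Born law.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{AM,AL}, consider the space
\[
 \Omega=\Bigl\{(\mathbf x,\gamma):x_1\geq x_2\geq\cdots\geq0,\ \sum_ix_i\leq\gamma<\infty\Bigr\}
\]
with coordinatewise convergence. A nonnegative matrix gives a point of \(\Omega\) through its spectrum and trace. The sets \(\{\gamma\leq R\}\) are compact. Since \(x_i\leq\gamma/i\), the functions
\[
 h_s(\mathbf x,\gamma)=\e^{-s\gamma}\prod_i\frac{\e^{sx_i}}{1+sx_i}\in(0,1],\qquad s>0,
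\]
are continuous. On a matrix \(\sigma\) they equal \(\det(I+s\sigma)^{-1}\). By the identity theorem, rational values of \(s\) separate points. Finite products of these functions of the \(k\) coordinates thus form a countable class which determines laws on \(\Omega^k\).

The laws on \(\Omega^k\) under which each \(\gamma\) has mean at most one form a compact set. On this set, convergence of the integrals of our class is equivalent to weak convergence. By \eqref{eq:exact-duality}, used with repeated times, the points associated with \((\Gamma_N(t_a)/N)_{a\leq k}\) converge in law to some \((\mathbf x(t_a),\gamma(t_a))_{a\leq k}\). By Definition~\ref{def:ahn}, we may take \(x_i(t)=\e^{\xi_i(t)}\).

We have \(\E[\Tr\sigma_n\mid\mathbf U]=1\). Proposition~\ref{prop:duality} therefore shows that the conditional law of the points associated with \((\sigma_{n_a})_{a\leq k}\), given \(\mathbf U\), converges in probability to the same limit. Lemma~\ref{lem:tail} and Fatou's lemma give, uniformly in \(t\geq2t_0\),
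\begin{equation}
\label{eq:limit-tail}
 \E\Bigl[\gamma(t)-\sum_{i\leq r}x_i(t)\Bigr]\leq C\exp(-r^c).
\end{equation}
Hence \(\gamma(t)=\mathsf Z(t)\) almost surely. The map \((\mathbf x,\gamma)\mapsto\mathbf x/\gamma\in\ell^1\) is continuous wherever \(\gamma=\sum_ix_i>0\), and \eqref{eq:main-forced} follows.

Next, \(\E_\Q[f\mid\mathbf U]=\E[f\Tr\sigma_{n_k}\mid\mathbf U]\). By Jensen's inequality and Lemma~\ref{lem:moments}, \(\E(\Tr\sigma_{n_k})^4\leq C\). Truncating this weight proves \eqref{eq:main-born}, and taking \(f=1\) shows that \(\E\mathsf Z(t)=1\).

Finally, fix \(0<\beta<\min(\alpha,1)\). By Jensen's inequality and Lemma~\ref{lem:tail},
\[
 \E_\Q\,\e^{(1-\beta)\mathcal H_\beta(\mathbf p_n)}
 \leq\sum_{i\geq1}\left(\E_\Q\,p_{n,i}\right)^\beta
 \leq\sum_{i\geq1}\left(\E\tau_{i-1}(\sigma_n)\right)^\beta\leq C.
\]
By \eqref{eq:limit-tail}, the size-biased limit satisfies the same bound. We have \(0\leq\mathcal H_\alpha\leq\mathcal H_\beta\). Also, \(\mathcal H_\alpha\) is continuous on the closed set \(\{\mathcal H_\beta\leq R\}\), because \(p_i\leq1/i\) makes its defining series converge uniformly there. Extend it from this set to a continuous function \(f_R:\nabla\to[0,R]\). Then
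\[
 |\mathcal H_\alpha^r-f_R^r|\leq\mathcal H_\beta^r\,\mathbf1_{\{\mathcal H_\beta>R\}}.
\]
Applying \eqref{eq:main-born} to \(f_R^r\) and letting \(R\to\infty\) proves \eqref{eq:main-entropy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For \(0<t<\infty\), this follows from \eqref{eq:main-entropy}. Purify \(\sigma_0\) by a reference system. The conditional state of the reference is a \(\Q\)-martingale with spectrum \(\mathbf p_n\). By concavity of the entropy, \(\E_\Q\mathcal H_1(\mathbf p_n)\) is nonincreasing in \(n\). It therefore suffices to find the limits of \(\mathcal F\) at zero and at infinity.

By \eqref{eq:bracket}, each of \(\E\Tr\Gamma_N^2\) and \(\E(\Tr\Gamma_N)^2\) is the time derivative of the other. Solving these equations and applying Fatou's lemma gives \(\E\sum_ix_i(t)^2\leq\sinh t\). Since \(\mathcal H_1\geq\mathcal H_2\), Jensen's inequality yields
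\[
 \mathcal F(t)\geq-2\log\E\|\mathbf x(t)\|_{\ell^2}\geq-\log\sinh t\xrightarrow[t\to0]{}\infty.
\]

For large \(t\), take \(k=2\) and put \(\sigma=\Gamma_N(t)/N\). By It\^o's formula, \(\log\det G^N\) is a Brownian motion with drift \(-2\) and variance \(2t\). Hence \(\E\sqrt{\det G^N(t)}\leq\e^{-3t/4}\). Given \(\sigma\), this determinant is a nonnegative Gaussian polynomial of degree four, with mean
\[
 (\Tr\sigma)^2-\Tr\sigma^2\geq\tau_1(\sigma)^2.
\]
Gaussian hypercontractivity and H\"older's inequality give \(\E\tau_1(\sigma)\leq C\e^{-3t/4}\). Together with \eqref{eq:limit-tail}, this shows that
\[
 \E x_i(t)\leq C\min\left(\e^{-3t/4},\exp(-(i-1)^c)\right),\qquad i\geq2,\quad t\geq1.
\]
Finally, \(\mathcal H_1(\mathbf p)\leq\mathcal H_{1/2}(\mathbf p)\leq2\sum_{i\geq2}\sqrt{p_i}\). Thus
\[
 \mathcal F(t)\leq2\sum_{i\geq2}\sqrt{\E x_i(t)}\xrightarrow[t\to\infty]{}0.\qedhere
\]
\end{proof}

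\end{document}
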